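\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\oP}{o_{\mathrm{P}}}
\newcommand{\OP}{O_{\mathrm{P}}}
\newcommand{\vc}{\operatorname{vec}}

\title{\Large\sc A Permutation Proof of Asymptotic Normality\\ for Center-Outward R-Estimators\\ in VARMA Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the root-$n$ consistency and asymptotic normality of the center-outward R-estimators that Hallin, La Vecchia, and Liu introduced for VARMA models. The proof rests on a variance inequality for randomly permuted arrays. It needs neither the convergence of empirical transport maps nor local asymptotic normality. It also identifies the grids for which the theorem is true: a mild balance condition, left unstated in the original, is necessary and sufficient, and centering the statistics removes the need for it. A separate argument shows that the asymptotic linearity assumed in the original theorem follows from its other assumptions.
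\end{abstract}

\section{Introduction}

\subsection{R-estimation and measure transportation}

Rank-based estimation allows one to fit a time series model without specifying or estimating its innovation density. Hallin, La Vecchia, and Liu (2019; HLL below) brought the method to VARMA models. They use the center-outward ranks and signs of Chernozhukov et al.~(2017) and Hallin et al.~(2021), obtained by transporting the residuals optimally onto a grid in the unit ball. Their main theorem (HLL, Proposition~4.2) says that the resulting one-step R-estimators are root-$n$ consistent and asymptotically normal.

The proof in HLL draws on substantial theory: {\it (i)} the Glivenko--Cantelli theorem for empirical transport maps; {\it (ii)} an orthogonality lemma for signs, which together with (i) gives a H\'ajek representation; {\it (iii)} the local asymptotic normality (LAN) theorem of Garel and Hallin (1995); {\it (iv)} a joint limit law for cross-covariances and log-likelihoods, derived from uniformly integrable central sequences (Hallin and Werker 2003) and followed by Le Cam's third lemma. The subsequent papers by Hallin et al.~(2020) and Hallin and Liu (2022) also build on LAN, and the first of them extends the H\'ajek representation to general scores. At the true parameter, however, the ranks and signs are just a fixed list of points in random order. How much of this theory does the theorem require?

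We show that (i)--(iv) can all be dispensed with. HLL compare the ranks and signs with one particular i.i.d.\ sample, the image of the innovations under the population transport map, and so they need the empirical map to converge. Since only a limit distribution is wanted, any i.i.d.\ sample with the right law will serve, and it can be matched to the grid by counting points in cells. One variance inequality shows that the matching error is negligible, and the same inequality bounds all lags at once. In place of LAN we use a lower bound on the likelihood ratio, which we prove directly. The only limit theorems imported are the law of large numbers and the central limit theorem for $m$-dependent sequences. From HLL we keep the use of exponential decay to discard large lags, and the final one-step calculation.

The ingredients have a long history. Permutation moments of serial statistics go back to Wald and Wolfowitz (1943); for serial rank statistics, see Hallin et al.~(1985) and Hallin and Vermandele (1996). Coupling a random permutation with an i.i.d.\ sample is H\'ajek's (1961) idea. Comparing samples in mean-square matching distance is the method of Bickel and Freedman (1981), and Lockhart (2016) uses that distance for linear permutation statistics. Deb and Sen (2019) and Shi et al.~(2019) already obtain null distributions of transport-rank tests of independence from combinatorial limit theorems. The likelihood bound follows Le Cam's square-root argument, adapted to time series by Swensen (1985), and the treatment of the preliminary estimator is that of Kreiss (1987). Our contribution is to reduce the HLL theorem to these elementary steps.

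\subsection{A motivating example}\label{sec:example}

HLL describe their grids as regular, but formally require only weak convergence to the spherical uniform distribution. The permutation viewpoint shows that slightly more is needed.

Consider the bivariate model $X_t=\frac12X_{t-1}+\epsilon_t$ with standard normal innovations, estimated with sign scores. For $n=\ell^4$, build the grid from $\ell^3$ radii and $\ell$ directions. As directions, take the vertices of a regular $(\ell+1)$-gon with the vertex $e_1=(1,0)'$ removed. These grids converge weakly as required. Their mean direction is $-e_1/\ell$, so each sign cross-covariance has mean close to $\ell^{-2}e_1e_1'=n^{-1/2}e_1e_1'$. As Section~\ref{sec:grids} shows, this shifts the limit law of the first estimated coefficient by $2\sqrt3$ standard errors.

We therefore keep track of the grid mean, and prove the conclusion of HLL for every sequence of grids for which it is true.

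\subsection{Outline of the paper}

Section~\ref{sec:model} describes the model and states the likelihood bound. Section~\ref{sec:ranks} gives the variance inequality and the central limit theorem for ranks and signs. The main result is Proposition~\ref{prop:main} in Section~\ref{sec:estimation}, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:algebra} translates our notation into that of HLL. The proof of the main result is in Appendix~\ref{app:proofs}. Appendix~\ref{app:linearity}, which that proof does not use, removes the assumption of asymptotic linearity.

\section{Contiguity}\label{sec:model}

\subsection{Notation and assumptions}

Let $p+q\ge1$ and $k:=(p+q)d^2$. A parameter $\vartheta\in\R^k$ lists the vectorized $d\times d$ matrices $A_1,\dots,A_p,B_1,\dots,B_q$. Put
\[
A_\vartheta(z):=I_d-\sum_{l=1}^pA_lz^l,\qquad B_\vartheta(z):=I_d+\sum_{l=1}^qB_lz^l .
\]
Let $L$ be the lag operator. Under $\PP_\vartheta$, the observations $X_1,\dots,X_n$ satisfy $A_\vartheta(L)X_t=B_\vartheta(L)\epsilon_t$, where $\epsilon_1,\epsilon_2,\dots$ are independent copies of a vector $\epsilon$ with density $f$. As in HLL (Appendix~A), all initial values are zero. The residuals
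\[
Z_t(\vartheta):=B_\vartheta(L)^{-1}A_\vartheta(L)X_t,\qquad 1\le t\le n,
\]
are then i.i.d.\ with density $f$ under $\PP_\vartheta$.

The true parameter is $\theta$, and $\oP$ and $\OP$ refer to $\PP_\theta$. We write $|\cdot|$ for the Euclidean norm of a vector or matrix, and $C$ for constants that may change from line to line.

\medskip\noindent\textbf{Assumption (A1).} $\det A_\theta(z)\det B_\theta(z)\ne0$ for all complex $z$ with $|z|\le1$.

\medskip\noindent\textbf{Assumption (A2).} The density $f$ is positive, with mean zero and finite second moments. Its square root has a mean-square gradient $Df^{1/2}\in L^2$, that is,
\[
\int\big[f^{1/2}(x+h)-f^{1/2}(x)-h'Df^{1/2}(x)\big]^2dx=o(|h|^2)\qquad\text{as }h\to0 .
\]

Both are implied by the assumptions of the same names in HLL. Let $\varphi_f:=-2Df^{1/2}/f^{1/2}$, so that $\E|\varphi_f(\epsilon)|^2<\infty$. We do not need the fourth-moment and Lipschitz conditions that HLL place on $\varphi_f$.

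For $\tau\in\R^k$, the polynomials $\dot A_\tau:=A_\vartheta-A_{\vartheta+\tau}$ and $\dot B_\tau:=B_{\vartheta+\tau}-B_\vartheta$ are linear in $\tau$ and do not depend on $\vartheta$. Define $k\times d^2$ matrices $c_i(\vartheta)$ by the power series identity
\begin{equation}\label{eq:weights}
\sum_{i\ge1}c_i(\vartheta)'\tau\,z^i=\vc\big[B_\vartheta^{-1}\big(\dot A_\tau A_\vartheta^{-1}B_\vartheta+\dot B_\tau\big)\big](z),
\end{equation}
and write $c_i:=c_i(\theta)$. These are the weights $\mathbf M_\vartheta'\mathbf P_\vartheta'\mathbf Q_{i,\vartheta}'$ of HLL; see Appendix~\ref{app:algebra}. Each $c_i(\vartheta)$ is a polynomial in $\vartheta$. By (A1), there are $\rho\in(0,1)$ and a neighborhood of $\theta$ on which $A_\vartheta(z)^{-1}$ and $B_\vartheta(z)^{-1}$ are uniformly bounded for $|z|\le1/\rho$. On that neighborhood, Cauchy's inequalities give
\begin{equation}\label{eq:decay}
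|c_i(\vartheta)|\le C\rho^i .
\end{equation}

\subsection{Local perturbations}

A {\it local sequence} is a sequence $\theta_n=\theta+n^{-1/2}\tau_n$ with $\tau_n$ deterministic and bounded. Substituting $X_t=A_\theta(L)^{-1}B_\theta(L)\epsilon_t$ into the residuals shows that, under $\PP_\theta$,
\begin{equation}\label{eq:residuals}
Z_t(\theta_n)=\epsilon_t-h_t,\qquad h_t:=n^{-1/2}\sum_{j=1}^{t-1}\Pi_{nj}\epsilon_{t-j},
\end{equation}
where $\sum_{j\ge1}\Pi_{nj}z^j:=[B_{\theta_n}^{-1}(\dot A_{\tau_n}A_\theta^{-1}B_\theta+\dot B_{\tau_n})](z)$. As in \eqref{eq:decay}, $|\Pi_{nj}|\le C\rho^j$ for large~$n$.

\begin{proposition}\label{prop:contiguity}
Assume (A1) and (A2), and let $\theta_n$ be a local sequence. For every $\varepsilon>0$ there is an $M<\infty$ such that, for all large $n$ and all events $\mathcal E$ determined by $X_1,\dots,X_n$,
\[
\PP_\theta(\mathcal E)\le\varepsilon+M\,\PP_{\theta_n}(\mathcal E).
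\]
\end{proposition}

\section{Center-outward ranks and signs}\label{sec:ranks}

\subsection{A random permutation of the grid}

Let $\mathrm U_d$ be the law of a vector with a uniform direction and an independent length uniform on $(0,1)$. Write $n=n_Rn_S+n_0$, where $n_R,n_S\to\infty$ and $0\le n_0<\min(n_R,n_S)$. Given unit vectors $u_1,\dots,u_{n_S}$, the grid $g_1,\dots,g_n$ consists of $n_0$ copies of the origin and the points
\[
\frac{r}{n_R+1}\,u_s,\qquad 1\le r\le n_R,\quad 1\le s\le n_S .
\]
Its empirical distribution is assumed to converge weakly to $\mathrm U_d$. We treat the grid as deterministic; for random grids, see Section~\ref{sec:grids}.

Let $F_1(\vartheta),\dots,F_n(\vartheta)$ be the arrangement of the grid points that minimizes $\sum_t|Z_t(\vartheta)-F_t(\vartheta)|^2$. The rank of $Z_t(\vartheta)$ is $(n_R+1)|F_t(\vartheta)|$, and its sign is the direction of $F_t(\vartheta)$.

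Two distinct arrangements have equal cost only on a hyperplane of residual values. The minimizer is thus almost surely unique, and permuting the residuals permutes it in the same way. Hence, under $\PP_\vartheta$, the pairs $(Z_t(\vartheta),F_t(\vartheta))$ are exchangeable, and
\begin{equation}\label{eq:uniform}
(F_t(\vartheta))_{t\le n}\ \text{ has the law of }\ (g_{\pi(t)})_{t\le n},
\end{equation}
where $\pi$ is a uniform random permutation. Appendix~\ref{app:proofs} uses no other property of the assignment, apart from the linearity that HLL assume.

\medskip\noindent\textbf{Assumption (A3).} Each of the scores $J_1,J_2:[0,1)\to\R$ is continuous and is the difference of two increasing square-integrable functions on $[0,1)$.

\medskip
Here square-integrability is understood to apply to the monotone components, as in the lemma of H\'ajek et al.~(1999) through which HLL use their (A3). Otherwise, narrow spikes at the radii $n_R/(n_R+1)$ could make the scores on the grid arbitrarily large. Put
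\[
a(u):=J_1(|u|)\frac u{|u|},\qquad b(u):=J_2(|u|)\frac u{|u|},\qquad \sigma^2:=\frac1{d^2}\int_0^1J_1^2\int_0^1J_2^2,
\]
with $a(0)=b(0)=0$. The rank-based cross-covariances and central sequence of HLL are
\[
\Gamma_i(\vartheta):=\frac1{n-i}\sum_{t=i+1}^na(F_t(\vartheta))\,b(F_{t-i}(\vartheta))',\qquad
\Delta_n(\vartheta):=\sum_{i=1}^{n-1}(n-i)^{1/2}c_i(\vartheta)\vc\Gamma_i(\vartheta).
\]

\subsection{Serial statistics of permuted arrays}

For an array of vectors $x=(x_1,\dots,x_n)$, write $\bar x:=n^{-1}\sum_tx_t$, $\|x\|_n^2:=n^{-1}\sum_t|x_t|^2$, and $x_\pi:=(x_{\pi(t)})_{t\le n}$. Consider the bilinear map
\[
T_i(x,y):=(n-i)^{-1/2}\sum_{t=i+1}^n\big(y_{t-i}\otimes x_t-\bar y\otimes\bar x\big).
\]

\begin{proposition}\label{prop:inequality}
Let $x,y$ be deterministic arrays and $\pi$ a uniform random permutation. For $n\ge4$ and $1\le i<n$,
\[
\E|T_i(x_\pi,y_\pi)|^2\le18\,\|x\|_n^2\,\|y\|_n^2 .
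\]
\end{proposition}

Let $\bar a$ and $\bar b$ be the averages of $a$ and $b$ over the grid. Applied to the arrays $(a(F_t(\vartheta)))_t$ and $(b(F_t(\vartheta)))_t$, the map $T_i$ gives
\[
W_i(\vartheta):=(n-i)^{1/2}\big(\vc\Gamma_i(\vartheta)-\bar b\otimes\bar a\big).
\]

\begin{proposition}\label{prop:clt}
Assume (A3). Under $\PP_\vartheta$,
\begin{enumerate}
\item[(i)] $\E|W_i(\vartheta)|^2\le C$, uniformly in $\vartheta$, $n\ge4$, and $i<n$;
\item[(ii)] for each fixed $m$, $(W_1(\vartheta),\dots,W_m(\vartheta))$ converges in law to $\mathcal N(0,\sigma^2I_{md^2})$.
\end{enumerate}
\end{proposition}

The central sequence now splits into a random part and a drift:
\begin{equation}\label{eq:split}
\Delta_n(\vartheta)=\Delta_n^\circ(\vartheta)+\kappa_n(\vartheta)v_n,
\end{equation}
where
\[
\Delta_n^\circ(\vartheta):=\sum_{i<n}c_i(\vartheta)W_i(\vartheta),\qquad
\kappa_n(\vartheta):=\sum_{i<n}(1-i/n)^{1/2}c_i(\vartheta),\qquad
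v_n:=n^{1/2}\,\bar b\otimes\bar a .
\]
Hallin et al.~(2020) apply a similar centering to their test statistics.

\section{R-estimation}\label{sec:estimation}

\subsection{The one-step estimator and its limit law}

Let $F_\pm$ be the almost everywhere unique gradient of a convex function such that $F_\pm(\epsilon)\sim\mathrm U_d$. It is needed here only to define the matrix
\[
K:=\E\big[b(F_\pm(\epsilon))\,\epsilon'\big]\otimes\E\big[a(F_\pm(\epsilon))\,\varphi_f(\epsilon)'\big].
\]

\noindent\textbf{Assumption (A4).} For each fixed $i$ and each local sequence $\theta_n$,
\[
W_i(\theta_n)-W_i(\theta)=-Kc_i'\tau_n+\oP(1).
\]

The centering cancels on the left, so this is the linearity assumption of HLL. They display it for constant $\tau$, but use it along bounded sequences when they substitute the preliminary estimator. We have stated the form that is used. Proposition~\ref{prop:automatic} shows that no generality is lost. Put
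\[
\Upsilon_n:=\sum_{i<n}c_iKc_i',\qquad \Upsilon:=\sum_{i\ge1}c_iKc_i',\qquad \kappa:=\sum_{i\ge1}c_i .
\]

\begin{proposition}\label{prop:linear}
Assume (A1)--(A4). Under $\PP_\theta$, $\Delta_n^\circ(\theta)$ converges in law to $\mathcal N(0,\sigma^2\sum_{i\ge1}c_ic_i')$. Moreover, for every local sequence $\theta_n$,
\begin{equation}\label{eq:linear}
\Delta_n^\circ(\theta_n)=\Delta_n^\circ(\theta)-\Upsilon\tau_n+\oP(1).
\end{equation}
\end{proposition}

Let $\hat\theta_n$ be a root-$n$ consistent and asymptotically discrete estimator. Discreteness means that, for each $r$, the number of its possible values in the ball $\{n^{1/2}|\vartheta-\theta|\le r\}$ is bounded in $n$. Let $\hat\Upsilon_n=\Upsilon+\oP(1)$, where $\Upsilon$ is nonsingular, as HLL presuppose. Their estimator and its standardizing matrix are
\begin{equation}\label{eq:estimator}
\tilde\theta_n:=\hat\theta_n+n^{-1/2}\hat\Upsilon_n^{-1}\Delta_n(\hat\theta_n),\qquad
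\Omega_n:=\sigma^2\,\Upsilon_n^{-1}\Big(\sum_{i<n}c_ic_i'\Big)(\Upsilon_n')^{-1}.
\end{equation}

\begin{proposition}\label{prop:main}
Assume (A1)--(A4), and let $\hat\theta_n$ and $\hat\Upsilon_n$ be as above. Under $\PP_\theta$,
\begin{equation}\label{eq:expansion}
n^{1/2}(\tilde\theta_n-\theta)=\Upsilon^{-1}\Delta_n^\circ(\theta)+\big(\Upsilon^{-1}\kappa+\oP(1)\big)v_n+\oP(1).
\end{equation}
The convergence in law
\begin{equation}\label{eq:normality}
n^{1/2}\,\Omega_n^{-1/2}(\tilde\theta_n-\theta)\longrightarrow\mathcal N(0,I_k)
\end{equation}
holds if and only if $v_n\to0$. If $\Delta_n^\circ$ replaces $\Delta_n$ in \eqref{eq:estimator}, then \eqref{eq:normality} holds with no condition on $v_n$.
\end{proposition}

Statement \eqref{eq:normality} is the conclusion of Proposition~4.2 in HLL. The following complement goes beyond their theorem.

\begin{proposition}\label{prop:automatic}
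Assumptions (A1)--(A3) imply (A4).
\end{proposition}

\subsection{Some standard grids}\label{sec:grids}

Let $\bar u$ be the average of $u_1,\dots,u_{n_S}$. Then $\bar a=(n_S/n)\sum_{r\le n_R}J_1(r/(n_R+1))\,\bar u$, and similarly for $\bar b$. The scalar factors are bounded, by Lemma~\ref{lem:scores}, so $|v_n|\le Cn^{1/2}|\bar u|^2$.

\smallskip
\textbf{Example 1} ({\it Balanced} directions). If the directions are equally spaced on the circle, or symmetric about the origin in any dimension, then $v_n=0$.

\smallskip
\textbf{Example 2} ({\it Random} directions). Let the directions be i.i.d.\ uniform and independent of the data. Proposition~\ref{prop:linear} holds conditionally on the grids, hence unconditionally, and so \eqref{eq:expansion} remains valid. Since $\E|\bar u|^2=1/n_S$, we obtain \eqref{eq:normality} whenever $n_S/n^{1/2}\to\infty$. This covers the order $n_S\asymp n^{(d-1)/d}$ that HLL suggest, for every $d\ge3$.

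\smallskip
\textbf{Example 3} ({\it Unbalanced} directions). In Section~\ref{sec:example}, $J_1=J_2=1$ and $v_n=e_1\otimes e_1$. Also $c_i=2^{1-i}I_4$, $\sigma^2=1/4$, and, since $F_\pm$ is radial, $K=(\pi/8)I_4$. Thus $\kappa=2I_4$, $\Upsilon=(\pi/6)I_4$, and $\Omega_n\to\Upsilon^{-2}/3$. Assumption (A4) holds by Proposition~\ref{prop:automatic}. Along $n=\ell^4$, the left side of \eqref{eq:normality} therefore tends to $\mathcal N(2\sqrt3\,e_1\otimes e_1,I_4)$.

\section{Conclusions and perspectives}\label{sec:conclusion}

Given linearity at each lag, the limit law of the center-outward R-estimator follows from the uniform permutation property \eqref{eq:uniform} and contiguity. The same proof covers any other rule for assigning residuals to the grid that satisfies \eqref{eq:uniform}, provided (A4) holds for some matrix $K$ with $\Upsilon$ nonsingular. Measure transportation is needed only to verify (A4) and identify~$K$. The efficiency properties discussed by HLL concern the likelihood itself, and for those LAN remains the appropriate tool.

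\appendix

\section{Technical material: matching the notation}\label{app:algebra}

This appendix only checks that our definitions agree with those of HLL. Bold symbols are those of their Appendix~A. We drop the parameter and write $A(z)^{-1}=\sum_uG_uz^u$ and $B(z)^{-1}=\sum_uH_uz^u$, with $G_u=H_u=0$ for $u<0$.

The block columns of $\mathbf M$ are the first $p+q$ terms of the sequences
\begin{equation}\label{eq:columns}
(G_{t-l}'\otimes I_d)_{t\ge1}\quad(1\le l\le p),\qquad (H_{t-l}'\otimes I_d)_{t\ge1}\quad(1\le l\le q).
\end{equation}
The operator $\mathbf D(L)$, of order $p+q$, is defined so that the coefficients of $A(z)^{-1}\mathbf D(z)'$ vanish in degrees $q+1,\dots,q+p$. In higher degrees these coefficients obey the order-$p$ recursion given by $A$, so they vanish in every degree above $q$. Likewise, those of $B(z)^{-1}\mathbf D(z)'$ vanish in every degree above $p$. Thus $\mathbf D(L)\otimes I_d$ annihilates the sequences \eqref{eq:columns} for $t>p+q$. The matrix $\bar{\boldsymbol\psi}_{n-1}\mathbf P$ continues $p+q$ initial values by this recursion, so $\bar{\boldsymbol\psi}_{n-1}\mathbf P\mathbf M$ consists of the first $n-1$ terms of \eqref{eq:columns}.

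The two remaining factors of $\mathbf Q^{(n)}$ multiply generating functions by $B(z)'\otimes B(z)^{-1}$. The block columns of $\mathbf Q^{(n)}\mathbf P\mathbf M$ therefore list the coefficients of $z^l(A^{-1}B)'\otimes B^{-1}$ and $z^lI_d\otimes B^{-1}$. Comparison with \eqref{eq:weights} gives $\mathbf Q_i\mathbf P\mathbf M=c_i'$, that is, $\mathbf T^{(n)}=(c_1,\dots,c_{n-1})$.

Finally, the identity $(I_d\otimes a)\,J\,(I_d\otimes\varphi')=J\otimes a\varphi'$, valid for any $d\times d$ matrix $J$, shows that $K=\mathbf K_{J_1,J_2,f}$.

\section{Proofs}\label{app:proofs}

\begin{proof}[\bf Proof of Proposition~\ref{prop:contiguity}]
Let $\xi(h,x):=f^{1/2}(x-h)/f^{1/2}(x)-1$ and $\xi_h:=\xi(h,\epsilon)$. Since $f>0$, we have $\E(1+\xi_h)^2=1$, so
\[
\E\xi_h^2=-2\E\xi_h\le2 .
\]
By (A2), $\xi_h=\frac12h'\varphi_f(\epsilon)+r_h$ with $\E r_h^2=o(|h|^2)$. Hence $\E\xi_h^2\le C|h|^2$ for all $h$. Also, as $h\to0$,
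\[
\PP(|\xi_h|>\tfrac12)\le\PP(|h|\,|\varphi_f(\epsilon)|>\tfrac12)+16\,\E r_h^2=o(|h|^2).
\]
So $\PP(|\xi_h|>\frac12)\le|h|^2\omega(|h|)$ for all $h$, with $\omega$ bounded, nondecreasing, and $\omega(0+)=0$.

The map from observations to residuals has Jacobian one. By \eqref{eq:residuals}, under $\PP_\theta$,
\[
\Lambda_n:=\frac{d\PP_{\theta_n}}{d\PP_\theta}=\prod_{t=1}^n(1+\xi_{nt})^2,\qquad \xi_{nt}:=\xi(h_t,\epsilon_t).
\]
Here $h_t$ depends only on $\epsilon_1,\dots,\epsilon_{t-1}$, and $n^{1/2}|h_t|$ is stochastically dominated by the square-integrable variable $\zeta:=C\sum_{j\ge1}\rho^j|\epsilon_j|$. Conditioning on the past and using dominated convergence, we get
\[
\E\sum_t\xi_{nt}^2\le C\,\E\zeta^2,\qquad
\PP_\theta\big(\max_t|\xi_{nt}|>\tfrac12\big)\le\E\big[\zeta^2\omega(n^{-1/2}\zeta)\big]\to0 .
\]
The sum $\sum_t\xi_{nt}$ equals a martingale of variance at most $\E\sum_t\xi_{nt}^2$, minus $\frac12\sum_t\E[\xi_{nt}^2\mid\epsilon_1,\dots,\epsilon_{t-1}]$. It is therefore bounded in $L^1$.

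Since $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$, it follows that $\log\Lambda_n$ is bounded below in probability. Choose $M$ with $\PP_\theta(\Lambda_n<1/M)\le\varepsilon$ for large $n$, and note that $\PP_\theta(\mathcal E\cap\{\Lambda_n\ge1/M\})\le M\PP_{\theta_n}(\mathcal E)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:inequality}]
By homogeneity, assume $\|x\|_n=\|y\|_n=1$. For $r\ne s$, the products $y_{\pi(r)}\otimes x_{\pi(s)}$ have the common mean
\[
\nu=\bar y\otimes\bar x-\frac1{n(n-1)}\sum_t(y_t-\bar y)\otimes(x_t-\bar x),
\]
so $|\nu-\bar y\otimes\bar x|\le1/(n-1)$. Put $Y_{rs}:=y_{\pi(r)}\otimes x_{\pi(s)}-\nu$. The expected inner product of any two of these vectors is at most $\gamma_0:=\E|Y_{12}|^2\le n/(n-1)$ in absolute value. It takes a common value $\gamma$ when the two index pairs are disjoint.

The sum $\sum_{r\ne s}Y_{rs}$ does not depend on $\pi$, so it is zero. Take its expected inner product with $Y_{12}$. There are $(n-2)(n-3)$ pairs disjoint from $\{1,2\}$ and $4n-6$ others, which gives
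\[
(n-2)|\gamma|\le\frac{4n-6}{n-3}\,\gamma_0\le10\gamma_0 .
\]
Each of the $n-i$ pairs $(t-i,t)$ meets at most three of these pairs, itself included, and is disjoint from at most $n-2$ of them. Consequently,
\[
\E|T_i(x_\pi,y_\pi)|^2\le3\gamma_0+(n-2)|\gamma|+\frac{n-i}{(n-1)^2}\le13\cdot\frac43+\frac13<18 .\qedhere
\]
\end{proof}

Two elementary lemmas prepare the proof of Proposition~\ref{prop:clt}. Say that a sequence of arrays $w=(w_1,\dots,w_n)$ {\it approximates} a law $\mu$ if its empirical distributions converge weakly to $\mu$ and $\|w\|_n^2\to\int|z|^2d\mu(z)<\infty$.

\begin{lemma}\label{lem:scores}
Under (A3), the arrays $(a(g_t),b(g_t))_{t\le n}$ approximate the law of $(a(U),b(U))$, where $U\sim\mathrm U_d$.
\end{lemma}

\begin{proof}
Weak convergence holds because $a$ and $b$ are continuous $\mathrm U_d$-almost everywhere. For the second moments, write $J_1=J^+-J^-$ as in (A3), and let $r_n:=\lfloor(n_R+1)r\rfloor/(n_R+1)$ for $0\le r<1$. Then
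\[
\frac1n\sum_t|a(g_t)|^2=\frac{n_S(n_R+1)}n\int_{1/(n_R+1)}^1J_1^2(r_n)\,dr\longrightarrow\int_0^1J_1^2
\]
by dominated convergence, since $|J^\pm(r_n)|\le|J^\pm(0)|+|J^\pm(r)|$. The same argument applies to $b$.
\end{proof}

\begin{lemma}\label{lem:matching}
If $w$ and $w^*$ approximate the same law $\mu$, then $\min_{\pi_0}\|w_{\pi_0}-w^*\|_n\to0$, the minimum being over all permutations.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Choose finitely many disjoint cells, of diameter at most $\varepsilon$ and with $\mu$-null boundaries, whose union $Q$ satisfies $\int_{Q^c}|z|^2d\mu\le\varepsilon^2$. Within each cell, pair as many points of $w$ as possible with points of $w^*$. The two counts in a cell differ by $o(n)$, so only $o(n)$ points of the bounded set $Q$ remain. The points outside $Q$ contribute $\int_{Q^c}|z|^2d\mu+o(1)$ to each of $\|w\|_n^2$ and $\|w^*\|_n^2$. Pair all remaining points arbitrarily and use $|z-z^*|^2\le2|z|^2+2|z^*|^2$. The mean squared distance is then at most $5\varepsilon^2+o(1)$.
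\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:clt}]
Part (i) follows from \eqref{eq:uniform}, Proposition~\ref{prop:inequality}, and Lemma~\ref{lem:scores}.

For (ii), let $(x_t^*,y_t^*)$, $t\ge1$, be independent copies of $(a(U),b(U))$. By the strong law, their first $n$ terms almost surely approximate the law of that pair. By the two lemmas, we can list the grid scores $(a(g_t),b(g_t))$ as $(x_t,y_t)$, in an order depending on the starred sample, so that
\[
\|x-x^*\|_n+\|y-y^*\|_n\to0\qquad\text{almost surely.}
\]
Now apply one independent uniform permutation $\pi$ to all four arrays. The grid scores are then in uniform random order, so $(T_i(x_\pi,y_\pi))_{i\le m}$ has the law of $(W_i(\vartheta))_{i\le m}$. The starred pairs are still i.i.d. By bilinearity,
\[
T_i(x_\pi,y_\pi)-T_i(x_\pi^*,y_\pi^*)=T_i\big((x-x^*)_\pi,y_\pi\big)+T_i\big(x_\pi^*,(y-y^*)_\pi\big).
\]
Proposition~\ref{prop:inequality}, applied conditionally on the starred sample, shows that this difference tends to zero in probability.

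It remains to find the limit law of $(T_i(x^*,y^*))_{i\le m}$. Both $a(U)$ and $b(U)$ have mean zero, so $n^{1/2}\bar y^*\otimes\bar x^*$ tends to zero in probability. The vectors $(y_{t-i}^*\otimes x_t^*)_{i\le m}$, $t>m$, are stationary, $m$-dependent, centered, and uncorrelated over time. Their covariance matrix is
\[
I_m\otimes\E[b(U)b(U)']\otimes\E[a(U)a(U)']=\sigma^2I_{md^2}.
\]
For a centered, square-integrable, strictly stationary $m$-dependent sequence, $n^{-1/2}$ times the sum of $n$ terms is asymptotically normal, with covariance equal to the sum of the autocovariances (Brockwell and Davis 1991, Theorem~6.4.2, with the Cram\'er--Wold device). This proves (ii).
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:linear}]
By Proposition~\ref{prop:clt}(ii), $\sum_{i\le m}c_iW_i(\theta)$ converges in law to $\mathcal N(0,\sigma^2\sum_{i\le m}c_ic_i')$. By part (i) and \eqref{eq:decay}, the rest of $\Delta_n^\circ(\theta)$ has $L^2$ norm at most $C\rho^m$, uniformly in $n$. Letting $n\to\infty$ and then $m\to\infty$ proves the first claim.

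For \eqref{eq:linear}, put $N_n(\vartheta):=\max_{i<n}|W_i(\vartheta)|/i$. Its second moment under $\PP_\vartheta$ is at most $C\sum_ii^{-2}$. Hence $N_n(\theta)=\OP(1)$ and, by Proposition~\ref{prop:contiguity}, $N_n(\theta_n)=\OP(1)$. Now
\[
\Delta_n^\circ(\theta_n)-\Delta_n^\circ(\theta)+\Upsilon_n\tau_n=\sum_{i<n}\big[c_i(\theta_n)W_i(\theta_n)-c_iW_i(\theta)+c_iKc_i'\tau_n\big].
\]
Each fixed term is $\oP(1)$, by (A4) and the continuity of $c_i(\cdot)$. The terms with $i>m$ contribute at most
\[
C\big(1+N_n(\theta)+N_n(\theta_n)\big)\sum_{i>m}i\rho^i .
\]
Again let $n\to\infty$ and then $m\to\infty$, and use $\Upsilon_n\to\Upsilon$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:main}]
Let $\hat\tau_n:=n^{1/2}(\hat\theta_n-\theta)=\OP(1)$. On the event $|\hat\tau_n|\le r$, the estimator $\hat\theta_n$ equals the $n$th term of one of finitely many local sequences. A union bound, followed by $r\to\infty$, extends \eqref{eq:linear} to $\hat\theta_n$. With \eqref{eq:split}, this gives
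\[
n^{1/2}(\tilde\theta_n-\theta)=\hat\tau_n+\hat\Upsilon_n^{-1}\big[\Delta_n^\circ(\theta)-\Upsilon\hat\tau_n+\oP(1)\big]+\hat\Upsilon_n^{-1}\kappa_n(\hat\theta_n)v_n .
\]
The terms in $\hat\tau_n$ cancel up to $\oP(1)$. Also $\kappa_n(\hat\theta_n)=\kappa+\oP(1)$, by continuity and \eqref{eq:decay}. This proves \eqref{eq:expansion}. If $\Delta_n^\circ$ replaces $\Delta_n$, the term in $v_n$ is absent.

Since $\Upsilon$ is nonsingular, $K\ne0$, hence $\sigma^2>0$, and no nonzero vector is annihilated by all the $c_i'$. So $\Omega_n$ has a positive definite limit. By Proposition~\ref{prop:linear}, that limit is the covariance of the centered normal limit of $\Upsilon^{-1}\Delta_n^\circ(\theta)$. Thus \eqref{eq:normality} holds when $v_n\to0$ or when the term in $v_n$ is absent.

For the converse, set $z=1$ in \eqref{eq:weights}. As $A_\theta(1)$ and $B_\theta(1)$ are invertible, $\kappa'$ maps onto $\R^{d^2}$, so $\kappa$ is injective. If $v_n\not\to0$, then along some subsequence either $v_n\to v\ne0$ or $|v_n|\to\infty$. By \eqref{eq:expansion}, the limit law has nonzero mean in the first case, and tightness fails in the second.
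\end{proof}

\section{Supplementary result: asymptotic linearity}\label{app:linearity}

We approximate the scores and carry the error over by contiguity, as is classical for univariate ranks (Jure\v ckov\'a 1969). Hallin et al.~(2015) give general conditions for asymptotic linearity. The mean-square consistency in Step~1 is of the kind proved by Deb and Sen (2019) and Deb et al.~(2021).

We use two standard facts about quadratic transport cost. First, a weak limit of optimal couplings with bounded costs is optimal (Villani 2009, Theorem~5.20). Second, between an absolutely continuous law and any other law, both with finite second moments, the optimal coupling is unique and is induced by the gradient of a convex function (Brenier's theorem; Villani 2009, Theorem~9.4).

\begin{proof}[\bf Proof of Proposition~\ref{prop:automatic}]
Fix $i$ and $\delta\in(0,1)$. By passing to subsequences, assume $\tau_n\to\tau$. Choose $\alpha,\beta:\R^d\to\R^d$ with mean zero under $f$, within $\delta$ of $a\circ F_\pm$ and $b\circ F_\pm$ in $L^2(f)$, and each equal to a constant plus a smooth function of compact support. Let $V(\vartheta)$ be $T_i$ applied to the arrays $(\alpha(Z_t(\vartheta)))_t$ and $(\beta(Z_t(\vartheta)))_t$.

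\smallskip\noindent{\it Step 1: $V$ is close to $W_i$.}
Under $\PP_\theta$, the empirical law of the pairs $(\epsilon_t,F_t(\theta))$ is an optimal coupling of its marginals, because every doubly stochastic matrix is a mixture of permutation matrices. Almost surely, these marginals converge weakly to the law of $\epsilon$ and to $\mathrm U_d$, with bounded second moments. By tightness and the two facts above, the coupling converges weakly to the law of $(\epsilon,F_\pm(\epsilon))$. Lemma~\ref{lem:scores} makes $|a|^2$ uniformly integrable over the grids, and $\alpha$ is bounded. Thus, almost surely and boundedly,
\[
\frac1n\sum_t|a(F_t(\theta))-\alpha(\epsilon_t)|^2\longrightarrow\E|a(F_\pm(\epsilon))-\alpha(\epsilon)|^2\le\delta^2 .
\]
The same holds for $b$ and $\beta$.

The pairs are exchangeable, so an independent uniform permutation leaves their joint law unchanged. Bilinearity and Proposition~\ref{prop:inequality} then give $\limsup_n\E|W_i(\theta)-V(\theta)|^2\le C\delta^2$, with $C$ independent of $\delta$. The law of $W_i(\vartheta)-V(\vartheta)$ under $\PP_\vartheta$ does not depend on $\vartheta$. So, with $\varepsilon$ and $M$ as in Proposition~\ref{prop:contiguity}, for every $\lambda>0$,
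\begin{equation}\label{eq:approximation}
\limsup_n\PP_\theta\big(|W_i(\theta_n)-V(\theta_n)|>\lambda\big)\le\varepsilon+MC\delta^2/\lambda^2 .
\end{equation}

\smallskip\noindent{\it Step 2: $V$ is asymptotically linear.}
In \eqref{eq:residuals}, $\Pi_{nj}\to\Pi_j$, where $\vc\Pi_j=c_j'\tau$ by \eqref{eq:weights}. Extend $(\epsilon_t)_{t\ge1}$ to a two-sided i.i.d.\ sequence, only in order to define $\eta_t:=\sum_{j\ge1}\Pi_j\epsilon_{t-j}$. Exponential decay gives
\[
\E|h_t|^2\le C/n,\qquad \frac1n\sum_t\E|n^{1/2}h_t-\eta_t|\to0 .
\]
Since $\alpha$ and $\beta$ are centered and Lipschitz, the sample means in $V(\theta)$ and $V(\theta_n)$ are $\OP(n^{-1/2})$. The centering terms are therefore negligible. Write $\dot\alpha,\dot\beta$ for the Jacobian matrices. Taylor's formula, whose remainder is of order $n^{-1/2}\sum_t|h_t|^2$, yields
\[
V(\theta_n)-V(\theta)=-\frac1n\sum_{t>i}\Big[\beta(\epsilon_{t-i})\otimes\big(\dot\alpha(\epsilon_t)\eta_t\big)+\big(\dot\beta(\epsilon_{t-i})\eta_{t-i}\big)\otimes\alpha(\epsilon_t)\Big]+\oP(1).
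\]
By the ergodic theorem, the average converges to the mean of the bracket. The second product has mean zero, because $\alpha(\epsilon_t)$ is centered and independent of the past. In the first, only the term $\Pi_i\epsilon_{t-i}$ of $\eta_t$ contributes. The mean is therefore $K_\delta c_i'\tau$, where
\[
K_\delta:=\E[\beta(\epsilon)\epsilon']\otimes\E\dot\alpha(\epsilon).
\]
With $\xi_h$ as in the proof of Proposition~\ref{prop:contiguity}, we have $\E\alpha(\epsilon+h)=\E[\alpha(\epsilon)(1+\xi_h)^2]$. Differentiating at $h=0$ gives $\E\dot\alpha(\epsilon)=\E[\alpha(\epsilon)\varphi_f(\epsilon)']$. Hence $|K_\delta-K|\le C\delta$ by the Cauchy--Schwarz inequality.

Combining the two steps,
\[
W_i(\theta_n)-W_i(\theta)+Kc_i'\tau_n=(W_i-V)(\theta_n)-(W_i-V)(\theta)+(K-K_\delta)c_i'\tau+\oP(1).
\]
Apply \eqref{eq:approximation} to $\theta_n$ and to the constant sequence $\theta$. Letting $n\to\infty$, then $\delta\to0$, and then $\varepsilon\to0$ proves (A4).
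\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Bickel, P.J. and Freedman, D.A. (1981). Some asymptotic theory for the bootstrap. {\it Ann. Statist.} 9, 1196--1217.

Brockwell, P.J. and Davis, R.A. (1991). {\it Time Series: Theory and Methods}, 2nd ed. Springer.

Chernozhukov, V., Galichon, A., Hallin, M., and Henry, M. (2017). Monge--Kantorovich depth, quantiles, ranks and signs. {\it Ann. Statist.} 45, 223--256.

Deb, N., Bhattacharya, B.B., and Sen, B. (2021). Pitman efficiency lower bounds for multivariate distribution-free tests based on optimal transport. arXiv:2104.01986.

Deb, N. and Sen, B. (2019). Multivariate rank-based distribution-free nonparametric testing using measure transportation. arXiv:1909.08733.

Garel, B. and Hallin, M. (1995). Local asymptotic normality of multivariate ARMA processes with a linear trend. {\it Ann. Inst. Statist. Math.} 47, 551--579.

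H\'ajek, J. (1961). Some extensions of the Wald--Wolfowitz--Noether theorem. {\it Ann. Math. Statist.} 32, 506--523.

H\'ajek, J., \v Sid\'ak, Z., and Sen, P.K. (1999). {\it Theory of Rank Tests}, 2nd ed. Academic Press.

Hallin, M., del Barrio, E., Cuesta-Albertos, J., and Matr\'an, C. (2021). Distribution and quantile functions, ranks and signs in dimension $d$: a measure transportation approach. {\it Ann. Statist.} 49, 1139--1165.

Hallin, M., Ingenbleek, J.-F., and Puri, M.L. (1985). Linear serial rank tests for randomness against ARMA alternatives. {\it Ann. Statist.} 13, 1156--1181.

Hallin, M., La Vecchia, D., and Liu, H. (2019). Center-outward R-estimation for semiparametric VARMA models. arXiv:1910.08442.

Hallin, M., La Vecchia, D., and Liu, H. (2020). Rank-based testing for semiparametric VAR models: a measure transportation approach. arXiv:2011.06062.

Hallin, M. and Liu, H. (2022). Center-outward rank- and sign-based VARMA portmanteau tests: Chitturi, Hosking, and Li--McLeod revisited. arXiv:2208.12143.

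Hallin, M., van den Akker, R., and Werker, B.J.M. (2015). On quadratic expansions of log-likelihoods and a general asymptotic linearity result. In {\it Mathematical Statistics and Limit Theorems}, Springer, 147--166.

Hallin, M. and Vermandele, C. (1996). A simple proof of asymptotic normality for simple serial rank statistics. In {\it Research Developments in Probability and Statistics}, VSP.

Hallin, M. and Werker, B.J.M. (2003). Semi-parametric efficiency, distribution-freeness and invariance. {\it Bernoulli} 9, 137--165.

Jure\v ckov\'a, J. (1969). Asymptotic linearity of a rank statistic in regression parameter. {\it Ann. Math. Statist.} 40, 1889--1900.

Kreiss, J.-P. (1987). On adaptive estimation in stationary ARMA processes. {\it Ann. Statist.} 15, 112--133.

Lockhart, R.A. (2016). Inefficient best invariant tests. arXiv:1608.05994.

Shi, H., Drton, M., and Han, F. (2019). Distribution-free consistent independence tests via center-outward ranks and signs. arXiv:1909.10024.

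Swensen, A.R. (1985). The asymptotic distribution of the likelihood ratio for autoregressive time series with a regression trend. {\it J. Multivariate Anal.} 16, 54--70.

Villani, C. (2009). {\it Optimal Transport: Old and New}. Springer.

Wald, A. and Wolfowitz, J. (1943). An exact test for randomness in the non-parametric case based on serial correlation. {\it Ann. Math. Statist.} 14, 378--388.

\endgroup
\end{document}
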